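\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{On singular second-order Hamiltonian systems with weak forces and infinitely many homoclinic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:}
We prove that the system
$$\ddot u+V_u(t,u)=0,\qquad u\in\R^N\setminus\{q\},\quad N\ge2,$$
has infinitely many collision-free homoclinic solutions when the Strong-Force condition is replaced by a singularity of order $|u-q|^{-\alpha}$ with $\alpha>1$. This is false for every $\alpha\in(0,1]$. For weak and strong forces alike, the potential only has to be recurrent in time. Moreover, either there are uncountably many homoclinics of bounded action, or there are multibump solutions with any number of bumps.

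\medskip
\noindent\textbf{R\'esum\'e:}
Pour un potentiel r\'ecurrent en temps ayant une singularit\'e d'ordre $\alpha>1$, nous obtenons une infinit\'e de solutions homoclines sans collision. Le seuil $\alpha=1$ est optimal. De plus, ou bien il existe un ensemble non d\'enombrable d'homoclines d'action born\'ee, ou bien il existe des solutions \`a un nombre arbitraire de bosses.\par}

\section*{Introduction}

A point singularity gives the configuration space of a mechanical system a nontrivial topology, which variational methods can use to produce solutions. The usual way of keeping these solutions off the singularity is the Strong-Force condition of Gordon \cite{Go}, under which collisions have infinite action. For a potential that behaves like $-|u-q|^{-\alpha}$ it requires $\alpha\ge2$. In this paper we determine the exponents $\alpha$ for which infinitely many homoclinic solutions must exist.

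Let $N\ge2$, $0\ne q\in\R^N$ and $D=\R^N\setminus\{q\}$. We consider
\begin{equation}\tag{$HS$}
\ddot u+V_u(t,u)=0,\qquad -\infty<t<\infty,
\end{equation}
with $V:\R\times D\to\R$. By a \emph{homoclinic solution} we mean a classical solution $u:\R\to D$, not identically zero, with $u(t),\dot u(t)\to0$ as $t\to\pm\infty$. Its action is
$$I(u)=\int_\R\Big(\frac12|\dot u|^2-V(t,u)\Big)\,dt.$$
Our hypotheses are as follows.
\begin{itemize}
\item[$(R)$] There are sequences $s_n^+\to+\infty$ and $s_n^-\to-\infty$ such that $V(t+s_n^\pm,u)\to V(t,u)$ for every $(t,u)$.
\item[$(V_1)$] $V$, $V_u$ and $V_{uu}$ exist and are bounded and uniformly continuous on $\R\times C$ for every compact $C\subset D$.
\item[$(V_2)$] $V(t,0)=0$, $\ \sup_tV(t,u)<0$ for $u\ne0$, and $V_{uu}(t,0)\le-2\lambda\,\mathrm{Id}$ for some $\lambda>0$.
\item[$(V_3)$] One of the following holds in a punctured neighborhood of $q$:
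\begin{itemize}
\item[$(SF)$] $V(t,u)\le-|\nabla U(u)|^2$, where $U$ is $C^1$ and $|U(u)|\to\infty$ as $u\to q$;
\item[$(WF)$] $V(t,u)=-\mu(t)|u-q|^{-\alpha}+V_0(t,u)$, where $1<\alpha<2$, $\inf\mu>0$, and for $j=0,1,2$ we have $|u-q|^{\alpha+j}|\partial_u^jV_0(t,u)|\to0$ as $u\to q$, uniformly in $t$.
\end{itemize}
\item[$(V_4)$] $V(t,u)\le-|\nabla U_\infty(u)|^2$ for large $|u|$, where $U_\infty$ is $C^1$ and $|U_\infty(u)|\to\infty$ as $|u|\to\infty$.
\end{itemize}
The recurrence condition $(R)$ is taken from Montecchiari, Nolasco and Terracini \cite{MNT}. It holds for periodic and for almost periodic potentials. Condition $(WF)$ is a weak force condition of the kind used by Tanaka \cite{T2}. No derivative with respect to $t$ is required.

Under $(SF)$, Tanaka \cite{T1} found one homoclinic solution of an autonomous system, and Bessi \cite{Be} found $N-1$ under a pinching condition. In the plane one can minimize with a prescribed winding number. This gave multiplicity results for autonomous systems \cite{CJ} and multibump solutions for almost periodic ones \cite{Ra}. The result closest to ours is that of Costa and Tehrani \cite{CT}. Using Lusternik--Schnirelmann category, they obtained infinitely many geometrically distinct homoclinics in $\R^N$ for $V=a(t)W(u)$, with $a$ continuous, positive and $T$-periodic, assuming $(V_1)$, $(V_2)$, $(SF)$ and $(V_4)$. As in their work, solutions of a $T$-periodic system are called \emph{geometrically distinct} if they do not differ by a time shift in $T\Z$.

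For weak forces, Tanaka \cite{T2} showed that a Morse index bound excludes collisions of a minimax periodic solution when $\alpha>1$ and $N\ge3$; see \cite{Bo} for the plane. Antabli and Boughariou \cite{AB} applied this method to autonomous systems and obtained one homoclinic, which is free of collisions when $1<\alpha<2$. For smooth superquadratic potentials, the multibump methods of S\'er\'e \cite{S1,S2} and of Coti Zelati and Rabinowitz \cite{CR} were extended to almost periodic and recurrent systems in \cite{CMN,MNT}, following the existence result of \cite{STT}.

Our main result, Theorem \ref{main}, says that \emph{under $(R)$ and $(V_1)$--$(V_4)$ the system $(HS)$ has infinitely many homoclinic solutions, geometrically distinct in the periodic case.} It contains the theorem of \cite{CT} and improves it in three ways.
\begin{enumerate}
\item The range $\alpha\ge2$ becomes $\alpha>1$. This is optimal: for every $\alpha\in(0,1]$ and every $N\ge2$ there is a system with no homoclinic solution (Theorem \ref{sharp}).
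\item Periodicity becomes recurrence, and $V$ need not be a product.
\item Either there are uncountably many homoclinics of bounded action, or there are solutions with any finite or infinite number of bumps, the required spacing being independent of that number. In the second case a periodic system has positive topological entropy.
\end{enumerate}
We know of no earlier multiplicity theorem for this problem under $(WF)$. For $N\ge3$, items 2 and 3 appear to be new under $(SF)$ as well.

Higher minimax levels are not well suited to weak forces, since their Morse indices may be too large to exclude collisions. We therefore work near a single level, defined by homology in degree $N-2$. In Section 1 we assume, as in \cite{S2}, that the homoclinics of bounded action are countable. Recurrence then allows us to confine the minimax problem to a bounded interval of time, in the spirit of \cite{CMN,MNT}. A second-order deformation lemma of the type due to Fang and Ghoussoub \cite{FG} yields a collision-free homoclinic with nontrivial local homology. In Section 2 we glue translates of this solution. The use of local homology for gluing is known for smooth problems; see for instance \cite{ASZ}. Section 3 contains the counterexample. The collision estimate, which adapts the rescaling argument of \cite{T2}, is proved in the Appendix. Apart from textbook facts, everything we use is proved below.

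\section{Existence of an essential homoclinic solution}

Let $H^1=H^1(\R,\R^N)$, with its usual inner product and norm, so that $\|u\|_\infty\le\|u\|$. Open balls in $H^1$ are denoted by $B_r(u)$. By $(V_1)$ and $(V_2)$, the functional $I$ is $C^2$ on the open set
$$\Lambda=\{u\in H^1: u(t)\ne q\ \text{ for all }t\}.$$
A nonzero critical point solves $(HS)$ and has $\ddot u\in L^2$, so it is a homoclinic solution.

Put $m=N-2$. Homology is singular homology with coefficients in $\Z_2$. We call a critical point $v$, with $d=I(v)$, \emph{essential} if there is a ball $B_R(v)\subset\Lambda$ such that the map induced by inclusion
\begin{equation}\label{ess}
H_m\big(B_r(v),B_r(v)\cap\{I<d\}\big)\longrightarrow H_m\big(B_R(v),B_R(v)\cap\{I<d\}\big)
\end{equation}
is nonzero for every $r\in(0,R]$.

\begin{theorem}\label{essential}
Assume $(R)$ and $(V_1)$--$(V_4)$. There is $b>0$ such that, if
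$$K=\{u\in\Lambda: I'(u)=0,\ I(u)\le b\}$$
is at most countable, then $I$ has an essential critical point $v$ with $0<I(v)<b$.
\end{theorem}

We prepare the proof with two consequences of the hypotheses. First, there is $\delta_0\in(0,|q|/2)$ such that
\begin{equation}\label{near0}
V_{uu}(t,u)\le-\lambda\,\mathrm{Id},\qquad -V_u(t,u)\cdot u\ge\lambda|u|^2,\qquad -V(t,u)\ge\tfrac\lambda2|u|^2\qquad\text{for }|u|\le\delta_0 .
\end{equation}
Second, if time translates of $V$ converge pointwise to $V$, then they and their $u$-gradients converge locally uniformly, by $(V_1)$ and the Arzel\`a--Ascoli theorem.

Fix a smooth nonincreasing function $\psi$ on $(0,\infty)$ with $\psi(s)=1/s$ for $s\le1/2$ and $\psi(s)=1$ for $s\ge1$. For $0<\eps<\min\{1,|q|/4\}$ set
$$V^\eps=V\ \text{ in case }(SF),\qquad V^\eps(t,u)=\psi(|u-q|/\eps)\,V(t,u)\ \text{ in case }(WF).$$
Then $V^\eps=V$ for $|u-q|\ge\eps$. Moreover $V^\eps$ satisfies $(R)$, $(V_1)$, $(V_2)$, $(V_4)$ and $(SF)$. In case $(WF)$ one can take $U=\log|u-q|$, because $\alpha+1>2$. Let $J=J_\eps$ be the action functional of $V^\eps$, and write $J^a=\{u\in\Lambda:J(u)\le a\}$. The next lemma is standard (cf.\ \cite{CJ,CT}).

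\begin{lemma}\label{bounds}
For fixed $\eps$ and $a$, the set $J^a$ is bounded in $H^1$, and its elements take values in a fixed compact subset of $D$. There is $r_a>0$ such that the closed $r_a$-neighborhood of $J^a$ lies in $\Lambda$, and $J'$, $J''$ are bounded and uniformly continuous on it.
\end{lemma}

\begin{proof}
While $u(t)$ is near $q$ we have $|\frac{d}{dt}U(u)|\le\frac12|\dot u|^2-V^\eps(t,u)$. So $U(u)$ changes by at most $a$ after $u$ enters a small ball around $q$ and before it leaves. The same holds for $U_\infty(u)$ outside a large ball. Since $u(t)\to0$ as $t\to-\infty$, this confines $u$ to a fixed compact subset of $D$. On that set $-V^\eps(t,u)\ge\mathrm{const}\cdot|u|^2$ with a positive constant, by \eqref{near0} and because $\sup_tV(t,u)$ is continuous and negative for $u\ne0$. Hence $J^a$ is bounded. The last statement follows from $(V_1)$ and $\|\cdot\|_\infty\le\|\cdot\|$.
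\end{proof}

We now define the minimax level. Let $\Gamma$ be the family of compact sets $A\subset\Lambda$ for which the map of reduced homology groups $\tilde H_m(A)\to\tilde H_m(\Lambda)$ is nonzero, and let
$$c=c_\eps=\inf_{A\in\Gamma}\max_AJ.$$

There is $A_*\in\Gamma$ whose elements take values in the sphere $\Sigma=\{|u-q|=|q|\}$. If $N=2$, any two loops with different winding numbers around $q$ form an element of $\Gamma$, so we take $0$ and a loop going once around $\Sigma$. If $N\ge3$, write $S^1=\R\cup\{\infty\}$ and take a smooth map $g:S^m\times S^1\to\Sigma$ of degree one with $g(p,t)=0$ for $|t|\ge1$. Put $\gamma(p)=g(p,\cdot)\in\Lambda$. Then $g$ is the composition of $\gamma\times\mathrm{id}$ with the evaluation map $\Lambda\times S^1\to D$. Since $g_*[S^m\times S^1]\ne0$ in $H_{N-1}(D)$, we have $\gamma_*[S^m]\ne0$, and we take $A_*=\gamma(S^m)$.

From now on $b=\max_{A_*}I+2$. This number does not depend on $\eps$, and
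\begin{equation}\label{level}
0<c\le b-2 .
\end{equation}
The upper bound holds because $J=I$ on $A_*$. For the lower bound, note that $\{\|u\|_\infty<\delta_0\}$ is a convex subset of $\Lambda$. So every $A\in\Gamma$ contains some $u$ with $\|u\|_\infty\ge\delta_0$, and \eqref{near0} gives $J(u)\ge\sqrt\lambda\,\delta_0^2/2$.

To keep track of the Morse index, define
$$\beta(u)=\inf_{\substack{E\subset H^1\\ \dim E=m+1}}\ \max_{w\in E,\ \|w\|=1}J''(u)[w,w],\qquad
Z_\sigma=\{u\in J^b:\|J'(u)\|<\sigma,\ \beta(u)>-\sigma\}.$$
Note that $|\beta(u)-\beta(u')|\le\|J''(u)-J''(u')\|$, and that $Z_\sigma$ increases with $\sigma$.

\begin{proposition}\label{nocollision}
There exist $\eps$ and $\sigma_0\in(0,1]$ such that every $u\in Z_{\sigma_0}\cap J^{c+\sigma_0}$ satisfies $|u(t)-q|\ge2\eps$ for all $t$.
\end{proposition}

The proof is in the Appendix. For the rest of this section we fix such $\eps$ and $\sigma_0$. The following deformation lemma (cf.\ \cite{FG}) lowers $J$ outside $Z_\sigma$, even at critical points.

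\begin{lemma}\label{deform}
For $\sigma,r>0$ there is $\kappa=\kappa(\sigma,r)\in(0,\sigma]$ with the following property. Given $A\in\Gamma$ with $A\subset J^b$ and a tolerance $\nu>0$, there is $A'\in\Gamma$ such that to each $u'\in A'$ there corresponds some $u\in A$ with
$$\|u'-u\|\le r,\qquad J(u')\le J(u)+\nu,\qquad\text{and}\qquad J(u')\le J(u)-\kappa\ \text{ if }u\notin Z_\sigma .$$
\end{lemma}

\begin{proof}
Let $M\ge1$ bound $\|J'\|$ and $\|J''\|$ on the neighborhood of $J^b$ given by Lemma \ref{bounds}. Fix $0<\tau\le\min\{1,r/2,r_b/2,\sigma/(2M)\}$ so small that $\|J''(u+w)-J''(u)\|\le\sigma/4$ whenever $u\in J^b$ and $\|w\|\le\tau$. Put
$$\kappa=\min\{\sigma\tau^2/16,\ \sigma^2\tau/(16M)\}.$$
We may assume $\nu\le\kappa$.

By gluing the simplices of a cycle in $A$ along equal faces, we obtain a compact polyhedron $P$ of dimension $m$ and a continuous map $\gamma:P\to A$ that induces a nonzero map $\tilde H_m(P)\to\tilde H_m(\Lambda)$. Let $g(p)$ be the gradient and $L(p)$ the self-adjoint Hessian operator of $J$ at $\gamma(p)$. Set
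$$B(p)=\varphi(L(p)),\quad\text{where }\varphi(x)=\max\{0,-x-\sigma/2\},\qquad Q=\{p:\beta(\gamma(p))\le-\sigma\}.$$
The operators $B(p)$ are nonnegative and depend continuously on $p$ in norm. On the range of $B(p)$ we have $\langle L(p)w,w\rangle\le-\frac\sigma2\|w\|^2$.

We claim that the maps $h\in C(P,H^1)$ with $B(p)h(p)\ne0$ for all $p\in Q$ are dense. Since $B\ge-L-\sigma/2$, each $B(p)$ with $p\in Q$ is positive definite on some subspace of dimension $m+1$. So $Q$ is a finite union of compact sets $Q_i$, each with an $(m+1)$-dimensional subspace $E_i$ such that $T_i(p)=\pi_iB(p)|_{E_i}$ is invertible for $p\in Q_i$. Here $\pi_i$ is the orthogonal projection onto $E_i$. The condition that $Bh\ne0$ on $Q_i$ is open, so it suffices to show that it is dense. Given $h$, extend $k=T_i^{-1}\pi_iBh$ from $Q_i$ to a continuous map $P\to E_i$. As $\dim P<\dim E_i$, there is a piecewise linear map $k':P\to E_i\setminus\{0\}$ arbitrarily close to $k$. Then $\pi_iB(h+k'-k)=T_ik'\ne0$ on $Q_i$, which proves the claim.

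Choose such an $h$ with $\|h(p)-g(p)\|\le\nu$ on $P$, and $a>0$ with $\|Bh\|\ge a$ on $Q$. Put $w=-Bh/\max\{a,\|Bh\|\}$. Then $\|w\|\le1$, with equality on $Q$. Also $\langle h,w\rangle\le0$, so $\langle g,w\rangle\le\nu$. Define
$$\gamma_1=\gamma+\tau w,\qquad\gamma_2=\gamma_1-\frac\tau M\nabla J(\gamma_1).$$
Taylor's formula gives
$$J(\gamma_2)\le J(\gamma)+\nu-\frac{\sigma\tau^2}{8}\|w\|^2-\frac{\tau}{2M}\|\nabla J(\gamma_1)\|^2 .$$
If $\gamma(p)\notin Z_\sigma$, then either $\|w(p)\|=1$ or $\|\nabla J(\gamma_1(p))\|\ge\sigma-M\tau\ge\sigma/2$. In both cases $J(\gamma_2(p))\le J(\gamma(p))-\kappa$. Finally $\|\gamma_2-\gamma\|\le\min\{r,r_b\}$, so $\gamma_2$ is linearly homotopic to $\gamma$ in $\Lambda$. Take $A'=\gamma_2(P)$.
\end{proof}

Compactness can only be lost through bumps that escape to infinity in time, as the next lemma shows.

\begin{lemma}\label{tail}
There is a constant $C_0$ such that, if $u\in J^b$ and $|u|\le\delta_0$ on $[a,\infty)$, then
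\begin{equation}\label{tailest}
\int_{a+L}^\infty(|\dot u|^2+|u|^2)\,dt\le C_0\big(\|J'(u)\|+L^{-1}\big)\qquad\text{for all }L\ge1 .
\end{equation}
The analogous estimate holds on left half-lines. In particular, a sequence $u_j\in J^b$ with $J'(u_j)\to0$ and $|u_j|\le\delta_0$ outside a fixed bounded interval has a subsequence that converges in $\Lambda$.
\end{lemma}

\begin{proof}
Let $\chi$ vanish on $(-\infty,a]$, equal $1$ on $[a+L,\infty)$ and be linear in between. By \eqref{near0},
$$\int\chi(|\dot u|^2+\lambda|u|^2)\le J'(u)[\chi u]+L^{-1}\int|u||\dot u| .$$
Since $J^b$ is bounded, \eqref{tailest} follows. For the last statement, pass to a subsequence that converges weakly and locally uniformly to some $u$. Then $u\in\Lambda$ by Lemma \ref{bounds}, and $u_j\to u$ in $L^2$ by \eqref{tailest}. Now $(J'(u_j)-J'(u))[u_j-u]\to0$ gives $\dot u_j\to\dot u$ in $L^2$.
\end{proof}

From here on we assume that $K$ is at most countable. We can then fix $\delta\in(0,\delta_0)$ such that
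\begin{equation}\label{delta}
\sup_{t\ge0}|u(t)|\ne\delta\quad\text{and}\quad\sup_{t\le0}|u(t)|\ne\delta\qquad\text{for all }u\in K .
\end{equation}
Recurrence turns this gap into a barrier at the times $s_n^\pm$. Consider the seminorms
$$[u]_n=\sup\{|u(t)|:t\le s_n^-\text{ or }t\ge s_n^+\}\le\|u\| .$$

\begin{lemma}\label{barrier}
There is $\sigma\in(0,\sigma_0]$ such that $\big|[u]_n-\delta\big|\ge\sigma$ for all $n\ge1/\sigma$ and all $u\in Z_\sigma\cap J^{c+\sigma}$.
\end{lemma}

\begin{proof}
Otherwise there are $n_j\to\infty$ and $u_j\in Z_{\sigma_0}\cap J^{c+\sigma_0}$ with $J'(u_j)\to0$ and $[u_j]_{n_j}\to\delta$. The two half-lines are treated alike, so we may suppose that $v_j=u_j(\cdot+s_{n_j}^+)$ satisfies $\sup_{t\ge0}|v_j|\to\delta$. A subsequence converges weakly and locally uniformly to some $v\in H^1$, and $|v-q|\ge2\eps$ by Proposition \ref{nocollision}. By $(R)$, $v$ is a weak solution of $(HS)$. By $(R)$ and lower semicontinuity on bounded intervals, $I(v)\le b$. Thus $v\in K$. By \eqref{tailest} the convergence is uniform on $[0,\infty)$. Hence $\sup_{t\ge0}|v|=\delta$, contrary to \eqref{delta}.
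\end{proof}

\begin{proof}[Proof of Theorem \ref{essential}]
\emph{Step 1: a localized minimax level.} Take $\sigma$ from Lemma \ref{barrier} and let $\kappa=\kappa(\sigma,\sigma/3)$. Choose $A_0\in\Gamma$ with $\max_{A_0}J<c+\kappa$. Since $A_0$ is compact in $H^1$, we can fix $n\ge1/\sigma$ with $[u]_n<\delta$ on $A_0$. Write $[u]=[u]_n$ and set
$$Y=\{u\in\Lambda:[u]<\delta\ \text{ or }\ J(u)<c\},\qquad d=\inf\{\max_AJ:A\in\Gamma,\ A\subset Y\}.$$
Then $0<c\le d<c+\kappa\le c+\sigma<b$. By Lemma \ref{tail}, the set
$$K_d=\{u\in\Lambda:[u]\le\delta,\ J(u)=d,\ J'(u)=0,\ \beta(u)\ge0\}$$
is compact. (We do not yet know that it is nonempty.) It lies in $Z_\sigma\cap J^{c+\sigma}$, so its elements satisfy $|u-q|\ge2\eps$ and $[u]\le\delta-\sigma$. Put $R=\min\{\eps,\sigma\}$. For each $v\in K_d$ we then have $B_R(v)\subset Y$ and $J=I$ on $B_R(v)$. In particular $K_d\subset K$, so $K_d$ is at most countable.

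\smallskip
\emph{Step 2: for every open set $\cN\supset K_d$ there is $A_2\in\Gamma$ with $A_2\subset Y\cap(\cN\cup\{J<d\})$.}
Choose $r\in(0,\sigma/3]$ such that all points within $2r$ of $K_d$ lie in $\cN$. By Lemma \ref{tail} and the continuity of $\beta$, there is $\sigma'>0$ such that every $u\in Z_{\sigma'}$ with $[u]\le\delta$ and $|J(u)-d|\le\sigma'$ is within $r$ of $K_d$. If $K_d$ is empty, this means that there is no such $u$. Let $\kappa'=\kappa(\sigma',r)\le\sigma'$ and fix $\nu>0$ with
$$2\nu<\min\{\kappa',\ c+\kappa-d\}.$$
Take $A\in\Gamma$ with $A\subset Y$ and $\max_AJ<d+\nu$.

On the compact set $A\cap\{[u]\ge\delta\}$ we have $J<c$. Apply Lemma \ref{deform} to $A$ with parameters $(\sigma,\sigma/3)$ and a tolerance at most $\nu$, so small that the points of this compact set stay in $\{J<c\}$. Points of $A$ with $\delta-\sigma<[u]<\delta$ are not in $Z_\sigma$, by Lemma \ref{barrier}, so they are moved below the level $d+\nu-\kappa<c$. The remaining points end up in $\{[u]\le\delta-2\sigma/3\}$. We thus obtain $A_1\in\Gamma$ with
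$$\max_{A_1}J<d+2\nu,\qquad J<c\ \text{ on the compact set }A_1\cap\{[u]\ge\delta-\sigma/2\}.$$

Now apply Lemma \ref{deform} to $A_1$ with parameters $(\sigma',r)$ and a tolerance at most $\nu$, again so small that the points of the last compact set stay in $\{J<c\}$. All other points end up in $\{[u]<\delta\}$, so the resulting set $A_2\in\Gamma$ lies in $Y$. Suppose $u'\in A_2$ has $J(u')\ge d$. The corresponding $u\in A_1$ satisfies $[u]<\delta$ and $|J(u)-d|\le2\nu$, and it lies in $Z_{\sigma'}$ because $2\nu<\kappa'$. Hence $u$ is within $r$ of $K_d$, and $u'\in\cN$.

\smallskip
\emph{Step 3: some point of $K_d$ is essential.} Suppose not. Then for each $v\in K_d$ the map \eqref{ess} vanishes for some $r=r(v)\le R$, and so for all smaller $r$. As $K_d$ is at most countable, we can arrange that $\partial B_{r(v)}(v)$ misses $K_d$. Cover $K_d$ by finitely many of these balls $B^1,\dots,B^k$, with centers $v_1,\dots,v_k$. The open sets $\cN_i=B^i\setminus\bigcup_{j<i}\overline{B^j}$ are disjoint, and their union $\cN$ contains $K_d$.

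Let $X=Y\cap\{J<d\}$, an open set containing $0$. By excision,
$$H_m(X\cup\cN,X)=\bigoplus_iH_m\big(\cN_i,\cN_i\cap\{J<d\}\big).$$
The map from the $i$-th summand to $H_m(\Lambda,X)$ factors through the map \eqref{ess} for $v_i$, so it is zero. By Step 2, some nonzero class in $\tilde H_m(\Lambda)$ comes from $X\cup\cN$. Its image in $H_m(\Lambda,X)$ is therefore zero, and by exactness the class comes from $\tilde H_m(X)$. The support of a representing cycle in $X$ is an element of $\Gamma$, contained in $Y$, on which $\max J<d$. This contradicts the definition of $d$.
\end{proof}

\section{Infinitely many homoclinics and multibump solutions}

In this section only the original potential $V$ and its functional $I$ appear. Bumps will be placed at approximate periods of $V$. For $L\ge1$ let
$$\cR_L=\big\{s\in\R:\ |V(t+s,u)-V(t,u)|\le1/L\ \text{ whenever }|t|\le L,\ |u|\le L,\ |u-q|\ge1/L\big\}.$$
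By $(R)$, this set is unbounded above and below. It contains every period of $V$, and it decreases as $L$ grows. We call a nonempty set $S\subset\cR_L$ \emph{$L$-admissible} if its points are at mutual distance at least $L$.

In Lemmas \ref{reduction}--\ref{close} we assume that $K$ is at most countable. We let $v$ be given by Theorem \ref{essential}, and put $d=I(v)$. We begin with a finite-dimensional reduction by broken solutions, as in the Morse theory of geodesics.

Fix $0<\eta<\min\{1,\delta_0,\|v\|_\infty\}$ so small that the closed $\eta$-neighborhood $C$ of $\overline{v(\R)}$ lies in $D$. Multiply $V$ by a function in $C_c^\infty(D)$ that equals $1$ near $C$, and call the result $\hat V$. Let $M$ bound $|\hat V_u|$ and $|\hat V_{uu}|$. Choose $\tau>0$ such that $|v(t)|\le\eta/4$ for $|t|\ge\tau$, and a partition $-\tau=t_0<\dots<t_l=\tau$ whose mesh $h$ satisfies $Mh^2\le\eta$. Let $\cB_0$ be the open ball of radius $\eta/4$ around
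$$x^*=(v(t_0),\dots,v(t_l))\in\R^{N(l+1)}.$$

Let $S\subset\R$ be a finite nonempty set whose points are at mutual distance greater than $2\tau$. We call the times $s+t_j$, $s\in S$, the \emph{nodes}, and write $\pi_Su=(u(s+t_j))_{s,j}$. Let $\Delta_s=[s-\tau,s+\tau]$, and let $G$ be the closure of $\R\setminus\bigcup_s\Delta_s$. The set
$$\cT_S=\{u\in H^1:\ |u-v(\cdot-s)|<\eta\text{ on each }\Delta_s,\quad|u|<\eta\text{ on }G\}$$
is open and convex, and its elements take values in $C$.

\begin{lemma}\label{reduction}
For $x=(x^s)_{s\in S}\in\cB_0^S$, the functional $I$ is strictly convex on $\cT_S\cap\pi_S^{-1}(x)$. This set contains exactly one function $u_x$ that solves $(HS)$ off the nodes. It minimizes $I$ on this set, and
\begin{equation}\label{tube}
|u_x-v(\cdot-s)|\le\eta/2\ \text{ on }\Delta_s,\qquad|u_x|\le\eta/2\ \text{ on }G .
\end{equation}
The map $x\mapsto u_x\in H^1$ is $C^1$, the function $F_S(x)=I(u_x)$ is $C^2$, and
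\begin{equation}\label{jump}
\partial F_S/\partial x^s_j=\dot u_x\big((s+t_j)^-\big)-\dot u_x\big((s+t_j)^+\big).
\end{equation}
In particular, $u_x$ is a critical point of $I$ whenever $x$ is a critical point of $F_S$.
\end{lemma}

\begin{proof}
Let $u\in\cT_S$ and $w\in\ker\pi_S$. On $\Delta_s$, Poincar\'e's inequality gives $M\int|w|^2\le\pi^{-2}\int|\dot w|^2$. On $G$ we have \eqref{near0}. So $I''(u)$ is coercive on $\ker\pi_S$. This gives strict convexity. A solution off the nodes is a critical point of $I$ on $\cT_S\cap\pi_S^{-1}(x)$, so it is unique and is the minimizer.

We construct $u_x$ piece by piece. Between consecutive nodes of $\Delta_s$, minimize the action of $\hat V$ with the prescribed end values. The difference between a minimizer and $v(\cdot-s)$ has norm at most $\eta/4$ at the ends, and its second derivative has norm at most $2M$. So the difference is at most $\eta/4+Mh^2/4\le\eta/2$, and the minimizer solves $(HS)$. On a component of $G$ the prescribed end values have norm at most $\eta/2$. There we minimize the action of $V$ among $H^1$ functions with $|u|\le\delta_0$. By \eqref{near0}, radial projection onto the ball $\{|u|\le\eta/2\}$ does not increase the action. So there is a minimizer with values in that ball, and it solves $(HS)$.

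By coercivity and the implicit function theorem, $x\mapsto u_x$ is $C^1$. Also $F_S'(x)[\pi_Sw]=I'(u_x)[w]$ for every $w\in H^1$. This shows that $F_S$ is $C^2$, and integration by parts gives \eqref{jump}.
\end{proof}

Write $f=F_{\{0\}}$. For $S=\{0\}$ we have $u_{x^*}=v$, so $f(x^*)=d$. Let $R$ be as in \eqref{ess}. Fix an open ball $\cB$ centered at $x^*$, with $\overline\cB\subset\cB_0$, such that $f(x)<b$ and $u_x\in B_R(v)$ for all $x\in\overline\cB$.

\begin{lemma}\label{fess}
The function $f$ has at most countably many critical points in $\overline\cB$. For every open ball $\cB'\subset\cB$ centered at $x^*$, the map
$$H_m(\cB',\cB'\cap\{f<d\})\longrightarrow H_m(\cB,\cB\cap\{f<d\})$$
is nonzero.
\end{lemma}

\begin{proof}
The map $x\mapsto u_x$ sends these critical points injectively into $K$. Write $\pi=\pi_{\{0\}}$, and choose $r\le R$ with $B_r(v)\subset\cT_{\{0\}}$ and $\pi(B_r(v))\subset\cB'$. For $u\in B_r(v)$, the segment from $u$ to $u_{\pi u}$ lies in $B_R(v)$, and $I\le I(u)$ along it by convexity. In particular $f(\pi u)\le I(u)$. Hence the nonzero map \eqref{ess} is induced by the composition of $\pi$, the inclusion $\cB'\subset\cB$ and $x\mapsto u_x$, regarded as maps of pairs.
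\end{proof}

\begin{lemma}\label{close}
For every $\theta>0$ there is $L>\max\{1,2\tau\}$ such that, for every finite $L$-admissible set $S$,
$$|\nabla_{x^s}F_S(x)-\nabla f(x^s)|\le\theta\qquad\text{for all }s\in S,\ x\in\cB^S .$$
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $L_n\to\infty$, $S_n$, $s_n\in S_n$ and $x_n$. We may assume $x_n^{s_n}\to\xi\in\overline\cB$. Put $w_n=u_{x_n}(\cdot+s_n)$. On any bounded interval, for large $n$, the only possible corners of $w_n$ are $t_0,\dots,t_l$. Away from them $|\ddot w_n|\le M$. So a subsequence converges to some $w$, in $C^1$ on each $[t_{j-1},t_j]$ and on compact subintervals of $(-\infty,-\tau]$ and $[\tau,\infty)$.

Since $s_n\in\cR_{L_n}$, the limit $w$ solves $(HS)$ off $t_0,\dots,t_l$. It also satisfies \eqref{tube} with $S=\{0\}$. On the two half-lines, $|w|^2$ is bounded and $(|w|^2)''\ge2|\dot w|^2+2\lambda|w|^2$. A bounded convex $C^2$ function on a closed half-line has an integrable second derivative, so $w\in H^1$. By uniqueness, $w=u_\xi$. Now \eqref{jump} gives $\nabla_{x^{s_n}}F_{S_n}(x_n)\to\nabla f(\xi)$, a contradiction.
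\end{proof}

The next lemma is purely finite-dimensional. Its point is that $\theta$ does not depend on $k$.

\begin{lemma}\label{product}
Let $f$ be a $C^2$ function near $\overline\cB$, with $f(x^*)=d$, that has the two properties in Lemma \ref{fess}. Then there is $\theta>0$ such that, for every $k\ge1$, every $F\in C^2(\cB^k)$ satisfying
$$|\nabla_{x^i}F(x)-\nabla f(x^i)|\le\theta\qquad(x\in\cB^k,\ 1\le i\le k)$$
has a critical point.
\end{lemma}

\begin{proof}
The critical set of $f$ in $\overline\cB$ is compact and at most countable. So there is a shell $\{\rho_1\le|y-x^*|\le\rho_2\}\subset\cB$, with $0<\rho_1<\rho_2$, on which $|\nabla f|\ge a>0$. Put $e=a(\rho_2-\rho_1)/3$. Choose, in this order:
\begin{itemize}
\item a regular value $d_+\in(d,d+e/2)$ of $f$ on $\overline\cB$;
\item a ball $\cB'$ around $x^*$, of radius less than $\rho_1$, on which $f<d_+$;
\item a relative $m$-cycle $z$ of $(\cB',\cB'\cap\{f<d\})$ that is nonzero in $H_m(\cB,\cB\cap\{f<d\})$;
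\item a regular value $d_-\in(d-e/2,d)$ such that $f<d_-$ on the support of $\partial z$;
\item $\theta\in(0,a/2]$ such that $|\nabla f|>\theta$ on $\overline\cB\cap f^{-1}(\{d_-,d_+\})$.
\end{itemize}
Let $\chi\in C_c^\infty(\cB)$ be nonnegative and equal to $1$ for $|y-x^*|\le\rho_2$. The equations
$$\dot x^i=-\chi(x^i)\,\nabla_{x^i}F(x),\qquad i=1,\dots,k,$$
define a complete flow on $\cB^k$. Along a trajectory, each component $x^i$ either is constant or has $\chi(x^i)>0$ at all times. In the second case $\frac d{dt}f(x^i)<0$ whenever $f(x^i)=d_\pm$. Hence each of the conditions $f(x^i)<d_+$ and $f(x^i)<d_-$ is preserved in forward time.

While $x^i$ is in the shell, we have $|\dot x^i|\le\frac32|\nabla f(x^i)|$ and
$$\frac d{dt}f(x^i)\le-\frac12|\nabla f(x^i)|^2\le-\frac a3|\dot x^i| .$$
So crossing the shell lowers $f(x^i)$ by at least $e>d_+-d_-$. Consequently, a component that starts in $\cB'$ and reaches distance $\rho_2$ from $x^*$ satisfies $f(x^i)<d_-$ from then on.

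Let $\mathcal L=\{x\in\cB^k:f(x^i)<d\text{ for some }i\}$. Since $\cB\cap\{f<d\}$ is open and the coefficients form a field, the K\"unneth theorem says that the cross product
$$H_*(\cB,\cB\cap\{f<d\})^{\otimes k}\longrightarrow H_*(\cB^k,\mathcal L)$$
is an isomorphism. Thus $z\times\dots\times z$ represents a nonzero class. At every point of its boundary some $f(x^i)$ is less than $d_-$, so the boundary stays in $\mathcal L$ under the flow. Therefore, for each $t>0$, the image of this cycle at time $t$ represents the same class and is not contained in $\mathcal L$.

So for each $t>0$ there is a trajectory that starts in $(\cB')^k$ and has $f(x^i(t))\ge d$ for all $i$. During $[0,t]$ it stays in the compact set $\{|x^i-x^*|\le\rho_2\text{ for all }i\}$, where the flow is the negative gradient flow of $F$. As $F$ is bounded on this set and $t$ is arbitrary, $\nabla F$ vanishes somewhere on it.
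\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{main}
Let $N\ge2$ and assume $(R)$ and $(V_1)$--$(V_4)$. Then $(HS)$ has infinitely many homoclinic solutions. If $V$ is $T$-periodic in $t$, infinitely many of them are geometrically distinct. More precisely, with $b$ as in Theorem \ref{essential}, at least one of the following holds.
\begin{itemize}
\item[(a)] There are uncountably many homoclinic solutions with $I\le b$.
\item[(b)] There is a homoclinic solution $v$ with $I(v)<b$ and the following property. For every $\eta>0$ there is $L\ge1$ such that, for every $L$-admissible set $S$, finite or infinite, $(HS)$ has a solution $u_S:\R\to D$ with
\begin{equation}\label{shadow}
|u_S(t)-v(t-s)|\le\eta\qquad\text{whenever $s$ is a point of $S$ nearest to $t$.}
\end{equation}
If $S$ is finite, $u_S$ is homoclinic.
\end{itemize}
In case (b) there are homoclinic solutions of arbitrarily large action. If in addition $V$ is $T$-periodic, the time-$T$ map has positive topological entropy on a compact invariant set.
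\end{theorem}

\begin{proof}
\underline{Case 1}: (a) holds. Since $T\Z$ is countable, there are uncountably many geometrically distinct solutions in the periodic case.

\smallskip
\noindent\underline{Case 2}: (a) fails. Then $K$ is at most countable, and we take $v$ from Theorem \ref{essential}. It suffices to prove (b) for small $\eta$, so the construction above applies. Take $\theta$ from Lemma \ref{product}, and then $L$ from Lemma \ref{close}. If $S$ is finite and $L$-admissible, $F_S$ has a critical point $x\in\cB^S$, and $u_S=u_x$ is a critical point of $I$. It satisfies \eqref{shadow}, by \eqref{tube} and the choice of $\tau$. It is nonzero because $\eta<\|v\|_\infty$. If $S$ is infinite, consider the solutions for the sets $S\cap[-n,n]$. They take values in $C$ and satisfy $|\ddot u|\le M$. So a subsequence converges in $C^1_{loc}$ to a solution satisfying \eqref{shadow}. This proves (b).

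\smallskip
It remains to derive the stated consequences of (b). Fix $t_*$ with $v(t_*)\ne0$, and $\eta\le|v(t_*)|/4$ so small that the closed $\eta$-neighborhood $C$ of $\overline{v(\R)}$ lies in $D$. Increase the corresponding $L$ so that $L>2|t_*|$ and $|v(t)|\le\eta$ for $|t|\ge L/2$. For $s\in S$ we then have
$$|u_S(s+t_*)|\ge3\eta,\qquad|u_S(s+L/2)|\le2\eta .$$
The intervals $[s+t_*,s+L/2]$ are disjoint and shorter than $L$, so $I(u_S)\ge\eta^2\,\#S/(2L)$. Since $\cR_L$ is unbounded, there are $L$-admissible sets of every finite cardinality. Hence the actions of homoclinic solutions are unbounded. In particular there are infinitely many homoclinics, and infinitely many geometrically distinct ones in the periodic case.

Finally, let $V$ be $T$-periodic. The states $(u(t_*),\dot u(t_*))$ of all solutions $u:\R\to C$ form a compact set that is invariant under the time-$T$ map starting at $t_*$. Choose an integer $k$ with $kT\ge L$. Every nonempty $S\subset kT\Z$ is $L$-admissible. Moreover $|u_S(t_*+jkT)|$ is at least $3\eta$ if $jkT\in S$, and at most $2\eta$ otherwise. So for each $n$ there are $2^n$ orbit segments of length $nk$ that are pairwise $\eta$-separated. The entropy is therefore at least $(\log2)/k$.
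\end{proof}

\begin{remark}
Let $V=a(t)W(u)$ with $a$ nonconstant. Then there are infinitely many homoclinics no two of which differ by \emph{any} time shift. Indeed, suppose that $u$ and $u(\cdot+s)$ are both homoclinic solutions. By \eqref{near0}, $|u|^2$ is convex for large $t$, so $u(t)\ne0$ and $W'(u(t))\ne0$ for large $t$. The equation then gives $a(t+s)=a(t)$ for large $t$, and by $(R)$ for all $t$. So $s$ belongs to the countable group of periods of $a$, and such shifts preserve $I$. For autonomous systems, on the other hand, (a) holds as soon as one homoclinic with $I\le b$ exists. As in \cite{CT}, no multiplicity modulo all real shifts is claimed in that case.
\end{remark}

\begin{remark}
Condition $(R)$ cannot simply be omitted. If $V=a(t)W(u)$ with $a\in C^1$ and $a'>0$, the energy of a solution has derivative $a'(t)W(u)$, which is negative wherever $u\ne0$. So there is no homoclinic solution.
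\end{remark}

\section{Nonexistence of homoclinic solutions for $\alpha\le1$}

Let $|q|=1$ and consider
$$W_\alpha(u)=-\frac{|u|^2}{2|u-q|^\alpha},\qquad0<\alpha<2 .$$
This potential satisfies $(R)$, $(V_1)$, $(V_2)$ and $(V_4)$, and it has the expansion in $(WF)$ with $\mu=1/2$. So Theorem \ref{main} applies when $\alpha>1$. The restriction on $\alpha$ cannot be relaxed.

\begin{theorem}\label{sharp}
If $0<\alpha\le1$ and $N\ge2$, the system $\ddot u+W_\alpha'(u)=0$ has no homoclinic solution.
\end{theorem}

\begin{proof}
Suppose that $u$ is one. Its component $u^\perp$ orthogonal to $q$ satisfies a linear equation $\ddot u^\perp=a(t)u^\perp$ with a scalar coefficient. So $u^\perp\wedge\dot u^\perp$ is constant, hence zero, and $u^\perp$ stays on a line. Thus $u$ lies in a plane through $0$ and $q$. Identify this plane isometrically with $\mathbb C$ so that $q$ becomes $0$ and the equilibrium becomes $1$. Call the solution $z(t)$.

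Let $g(z)=(z-1)z^{-\alpha/2}$, where powers are continued along the orbit from the principal branch at $t=-\infty$. The equation and the vanishing of the energy read
$$\ddot z=g(z)\overline{g'(z)},\qquad|\dot z|=|g(z)| .$$
By uniqueness for the initial value problem, $g(z(t))$ never vanishes. We compute
$$\frac d{dt}\frac{\dot z}{\bar g}=\frac{\overline{g'}\,(|g|^2-|\dot z|^2)}{\bar g^{\,2}}=0,$$
so $\dot z=\omega\bar g$ for a constant $\omega$ with $|\omega|=1$.

Put $p=1-\alpha/2\ge1/2$ and $G(z)=z^p(p+1-pz)$. Then $G'=-p(p+1)g$, and hence
$$\frac d{dt}G(z(t))=-p(p+1)\,\omega\,|g|^2 .$$
So $G(z(t))$ moves strictly monotonically along a straight segment. The segment runs from $1$ to $e^{2\pi ikp}$, where $k$ is the winding number of $z$ around $0$. It follows that $k\ne0$ and that $|G(z(t))|<1$ for all $t$.

On the unit circle $|G|\ge1$, so the orbit lies entirely outside or entirely inside that circle. If it lies outside, then it meets the negative real axis because $k\ne0$. There $|G|>1$, which is impossible. If it lies inside, then $\mathrm{Re}\,(p+1-pz)>0$. So $G(z(t))$ never vanishes, and its argument changes by $2\pi kp$, whose absolute value is at least $\pi$. But a segment that misses $0$ subtends an angle less than $\pi$ at $0$. This is again a contradiction.
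\end{proof}

\section{Appendix}

Here we prove Proposition \ref{nocollision}. In case $(SF)$ the functional $J$ does not depend on $\eps$, and the statement follows from Lemma \ref{bounds}. So we assume $(WF)$ and suppose that the statement fails for every $\eps$ and $\sigma_0$. Following the idea of \cite{T2}, we rescale at a time of closest approach to $q$. The limit orbit turns around $q$ by more than $2\pi$, and this leads to a contradiction.

\begin{proof}[Proof of Proposition \ref{nocollision}]
\emph{Step 1: approximate solutions.} Fix $\eps$. For every small $\sigma$ there is $u\in Z_\sigma\cap J^{c+\sigma}$ with $\min|u-q|<2\eps$. Put $g=\nabla J(u)$ and $w=u-g$. Then $\|w-u\|<\sigma$. By the definition of the gradient, $\ddot w=-V^\eps_u(t,u)-g$, so $w$ is $C^2$. By Lemma \ref{bounds} and $(V_1)$, if $\sigma$ is small enough in terms of $\eps$, then $w\in\Lambda$ and
\begin{equation}\label{approx}
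|\ddot w+V_u^\eps(t,w)|\le1,\qquad J_\eps(w)\le c_\eps+\eps\le b,\qquad\beta(w)\ge-\eps,\qquad\min|w-q|\le3\eps .
\end{equation}

\emph{Step 2: the radial velocity.} Let $\Phi_\eps(\rho)=\rho^{-\alpha}\psi(\rho/\eps)$. By $(WF)$, there are $r_0\in(0,\min\{1,|q|/2\})$ and $C_1$, independent of $\eps$, such that
$$|V^\eps_u(t,u)|+1\le-C_1\Phi_\eps'(|u-q|)\qquad\text{for }0<|u-q|\le r_0 .$$
Put $\rho=|w-q|$. While $\rho\le r_0$ we have $\ddot\rho\ge-|\ddot w|\ge C_1\Phi_\eps'(\rho)$. So $e=\frac12\dot\rho^2-C_1\Phi_\eps(\rho)$ is nondecreasing as long as $\dot\rho\ge0$ and $\rho\le r_0$.

Suppose that $\rho(t_1)\le r_0/2$ and $e(t_1)>0$. Reversing time if necessary, we may assume $\dot\rho(t_1)>0$. Then $\dot\rho\ge\sqrt{2e(t_1)}$ until $\rho$ reaches $r_0$, and hence $2b\ge\int\dot\rho^2\ge\sqrt{2e(t_1)}\,r_0/2$. This bounds $e(t_1)$. Since $\Phi_\eps\ge1$ on $(0,r_0]$, there is $C_2$, independent of $\eps$, such that
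\begin{equation}\label{radial}
\dot\rho^2\le C_2\,\Phi_\eps(\rho)\qquad\text{whenever }\rho\le r_0/2 .
\end{equation}

\emph{Step 3: rescaling.} Take $\eps_n\to0$ and corresponding functions $w_n$ satisfying \eqref{approx}. Let $r_n=|w_n(t_n)-q|=\min|w_n-q|$, and set
$$\Phi_n=\Phi_{\eps_n}(r_n),\qquad\tau_n=r_n\Phi_n^{-1/2}\to0,$$
$$y_n(s)=\frac{w_n(t_n+\tau_ns)-q}{r_n},\qquad\mathcal V_n(s,y)=\frac{V^{\eps_n}(t_n+\tau_ns,\,q+r_ny)}{\Phi_n}.$$
Then $|y_n|\ge1=|y_n(0)|$ and $|y_n''+\nabla_y\mathcal V_n(s,y_n)|\le r_n/\Phi_n\to0$.

For any unit vector $e_0$, the function $\mu$ is the uniform limit of $-r^\alpha V(\cdot,q+re_0)$ as $r\to0$. So $\mu$ is bounded and uniformly continuous. Along a subsequence, $\mu(t_n)\to\mu_\infty>0$ and $k_n=r_n/\eps_n\to k\in[0,3]$. Then $\psi(k_n\rho)/\psi(k_n)$ converges in $C^2_{loc}(0,\infty)$ to a positive nonincreasing function $h(\rho)$. This function is $\psi(k\rho)/\psi(k)$ if $k>0$, and $1/\rho$ if $k=0$. By $(WF)$,
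$$\mathcal V_n(s,y)\to-\phi(|y|),\qquad\text{where }\phi(\rho)=\mu_\infty\rho^{-\alpha}h(\rho),$$
locally uniformly for $y\ne0$, together with two derivatives in $y$.

By \eqref{radial} and the monotonicity of $\psi$, we have $(|y_n|')^2\le C_2|y_n|^{-\alpha}$ while $|y_n|\le r_0/(2r_n)$. So the $y_n$ are uniformly bounded on bounded intervals. The same then holds for $y_n''$, and hence for $y_n'$. A subsequence converges in $C^1_{loc}$ to a solution of the central force problem
$$y''=\phi'(|y|)\,y/|y| .$$
This solution is planar. In polar coordinates $(\rho,\vartheta)$ it satisfies
$$\rho\ge1=\rho(0),\qquad\rho^2\vartheta'=\ell,\qquad\rho''=\ell^2\rho^{-3}+\phi'(\rho),\qquad(\rho')^2\le C_2\rho^{-\alpha},$$
with a constant $\ell\ge0$. Since $\rho''(0)\ge0$ and $\phi'(1)<0$, we have $\ell>0$.

\emph{Step 4: the total angle $\int_\R\vartheta'\,ds$ exceeds $2\pi$.} If $\rho$ is bounded, the angle is infinite. Suppose that $\rho$ is unbounded. It is an even function, because $\rho'(0)=0$. Evaluating the constant energy $\frac12(\rho')^2+\frac12\ell^2\rho^{-2}-\phi(\rho)$ along a sequence on which $\rho\to\infty$, we see that it is zero. Thus $\ell^2=2\phi(1)$. As $\phi(\rho)\le\phi(1)\rho^{-\alpha}$ for $\rho\ge1$, we get $(\rho')^2\le\ell^2(\rho^{-\alpha}-\rho^{-2})$. Since $\alpha>1$, it follows that
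$$\int_\R\frac{\ell}{\rho^2}\,ds\ge2\int_1^\infty\frac{d\rho}{\rho\sqrt{\rho^{2-\alpha}-1}}=\frac{2\pi}{2-\alpha}>2\pi .$$
In either case we can fix an interval $[s_1,s_2]$ and normalize $\vartheta$ so that $\vartheta(s_1)=0$ and $\vartheta(s_2)=\Theta>2\pi$.

\emph{Step 5: the case $N\ge3$.} For vectors $e_1,e_2$ orthogonal to the plane of $y$, put
$$\chi(\vartheta)=e_1\sin\frac{\pi\vartheta}\Theta+e_2\sin\frac{2\pi\vartheta}\Theta .$$
Let $\zeta(s)=\rho(s)\chi(\vartheta(s))$ on $[s_1,s_2]$, and $\zeta=0$ elsewhere. These functions form a subspace of $H^1$ of dimension $2(N-2)\ge N-1=m+1$. Integrating by parts and using the equation for $\rho$, we find
$$\mathcal Q(\zeta):=\int\Big(|\zeta'|^2+\frac{\phi'(\rho)}\rho|\zeta|^2\Big)ds=\ell\int_0^\Theta\big(|\chi_\vartheta|^2-|\chi|^2\big)\,d\vartheta .$$
This form is negative definite on the subspace, because $\Theta>2\pi$. For $\xi_n(t)=\zeta((t-t_n)/\tau_n)$ we have
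$$\tau_nJ_{\eps_n}''(w_n)[\xi_n,\xi_n]=\int\big(|\zeta'|^2-\partial_y^2\mathcal V_n(s,y_n)[\zeta,\zeta]\big)ds\to\mathcal Q(\zeta),\qquad\tau_n\|\xi_n\|^2\to\int|\zeta'|^2ds,$$
uniformly for $|e_1|^2+|e_2|^2=1$. Hence $\limsup\beta(w_n)<0$, which contradicts \eqref{approx}.

\emph{Step 6: the case $N=2$.} On $[s_1,s_2]$ write $y_n=\rho_ne^{i\vartheta_n}$, with $\Theta_n=\vartheta_n(s_2)-\vartheta_n(s_1)\to\Theta$. For $j=1,2$, keep $\rho_n$ and replace $\vartheta_n$ on this interval by
$$\vartheta_n(s_1)+\Big(1-\frac{2\pi j}{\Theta_n}\Big)\big(\vartheta_n-\vartheta_n(s_1)\big).$$
The end points of the arc do not change. So we obtain $w_n^j\in\Lambda$, equal to $w_n$ outside the corresponding time interval, whose winding number around $q$ is that of $w_n$ minus $j$. The limit potential is radial, and therefore
$$J_{\eps_n}(w_n^j)-J_{\eps_n}(w_n)=\tau_n\Phi_n\Big[\frac{\ell\,\Theta}2\Big(\Big(1-\frac{2\pi j}\Theta\Big)^2-1\Big)+o(1)\Big].$$
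The bracket has a negative limit for $j=1,2$, since $\Theta>2\pi$. Also $\psi(s)\ge1/(2s)$ for all $s$, so for large $n$
$$(\tau_n\Phi_n)^2=r_n^2\Phi_n\ge r_n^{1-\alpha}\eps_n/2\ge\eps_n/2 .$$
The action thus decreases by at least a constant multiple of $\sqrt{\eps_n}$. By \eqref{approx}, $J_{\eps_n}(w_n^j)<c_{\eps_n}$ for $j=1,2$ and large $n$. But $w_n^1$ and $w_n^2$ have different winding numbers, so $\{w_n^1,w_n^2\}\in\Gamma$. This contradicts the definition of $c_{\eps_n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Antabli and M. Boughariou, Homoclinic solutions for singular Hamiltonian systems without the strong force condition, \emph{J. Math. Anal. Appl.} 472 (2019).

\bibitem{ASZ} G. Arioli, A. Szulkin and W. Zou, Multibump solutions and critical groups, \emph{Trans. Amer. Math. Soc.} 361 (2009), 3159--3187.

\bibitem{Be} U. Bessi, Multiple homoclinic orbits for autonomous, singular potentials, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124 (1994), 785--802.

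\bibitem{Bo} M. Boughariou, Non-collision solutions for a class of planar singular Lagrangian systems, \emph{Electron. J. Differential Equations} 2000, No. 75, 1--10.

\bibitem{CJ} P. Caldiroli and L. Jeanjean, Homoclinics and heteroclinics for a class of conservative singular Hamiltonian systems, \emph{J. Differential Equations} 136 (1997), 76--114.

\bibitem{CT} D. G. Costa and H. Tehrani, On a class of singular second-order Hamiltonian systems with infinitely many homoclinic solutions, arXiv:1211.6779 (2012).

\bibitem{CMN} V. Coti Zelati, P. Montecchiari and M. Nolasco, Multibump homoclinic solutions for a class of second order, almost periodic Hamiltonian systems, \emph{NoDEA} 4 (1997), 77--99.

\bibitem{CR} V. Coti Zelati and P. H. Rabinowitz, Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials, \emph{J. Amer. Math. Soc.} 4 (1991), 693--727.

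\bibitem{FG} G. Fang and N. Ghoussoub, Morse-type information on Palais--Smale sequences obtained by min-max principles, \emph{Comm. Pure Appl. Math.} 47 (1994), 1595--1653.

\bibitem{Go} W. B. Gordon, Conservative dynamical systems involving strong forces, \emph{Trans. Amer. Math. Soc.} 204 (1975), 113--135.

\bibitem{MNT} P. Montecchiari, M. Nolasco and S. Terracini, Multiplicity of homoclinics for a class of time recurrent second order Hamiltonian systems, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 523--555.

\bibitem{Ra} P. H. Rabinowitz, Multibump solutions for an almost periodically forced singular Hamiltonian system, \emph{Electron. J. Differential Equations} 1995, No. 12, 1--21.

\bibitem{S1} \'E. S\'er\'e, Existence of infinitely many homoclinic orbits in Hamiltonian systems, \emph{Math. Z.} 209 (1992), 27--42.

\bibitem{S2} \'E. S\'er\'e, Looking for the Bernoulli shift, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 561--590.

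\bibitem{STT} E. Serra, M. Tarallo and S. Terracini, On the existence of homoclinic solutions for almost periodic second order systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 783--812.

\bibitem{T1} K. Tanaka, Homoclinic orbits for a singular second order Hamiltonian system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 427--438.

\bibitem{T2} K. Tanaka, Non-collision solutions for a second order singular Hamiltonian system with weak force, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 215--238.

\end{thebibliography}
\end{document}
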